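\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\alg}{A_{aut}(X_n)}
\newcommand{\algf}{A_{aut}(X_4)}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title{On the faithfulness of the Pauli representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum permutations of four points are described by Wang's algebra
$A_{aut}(X_4)$. Banica and Moroianu represented this algebra by matrix-valued
functions on $SU(2)$, and proved that the representation is inner faithful.
We give a short proof of their theorem, and of the stronger result of Banica and
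Collins that the representation is injective. The only tools are linear algebra
and the Gelfand theorem. The main point is that a symmetric projection matrix of
trace $1$ over a $C^*$-algebra has commuting entries.
\end{abstract}

\maketitle

\section*{Introduction}

Among the compact quantum groups of Woronowicz \cite{wo} there is a largest one
acting on the set $X_n=\{1,\ldots,n\}$. It was found by Wang \cite{wa}, and its
Hopf $C^*$-algebra $\alg$ is generated by an $n\times n$ array of projections, in
which every row and every column is a partition of unity. The first
noncommutative case is $n=4$.

In \cite{bm} Banica and Moroianu use the Pauli matrices to define a
representation $\pi$ of $\algf$ in $C(SU(2),M_4(\cc))$. Their main theorem says
that $\pi$ is inner faithful. The proof compares the moments of a character with
the Catalan numbers. It depends on the fusion rules of $\alg$, found in
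\cite{ba}, on Peter--Weyl theory, and on the factorisation of $\pi$ through a
minimal Hopf algebra quotient.

Three later proofs give more. Banica and Collins show in \cite{bc} that $\pi$ is
injective, by computing the Haar functional with noncrossing partitions and then
using amenability. Banica and Bichon recover the embedding, in another form, in
\cite{bb}. They identify $\algf$ with a cocycle twist of $C(SO(3))$, and again
use the fusion rules and amenability. Katsura, Ogawa and Takeuchi \cite{kot} need
no quantum group theory. They prove that a twisted crossed product of $\algf$ is
isomorphic to $M_4(C(\rr P^3))$, by constructing maps in both directions and
checking the relations with a table of cocycle signs. This occupies Sections
4--7 of their paper.

In this paper we prove injectivity by examining a single $4\times4$ matrix $E$,
the direct sum of the sixteen generators along a suitable basis. It is a
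projection by construction. One trace formula shows that it is symmetric and has
trace $1$. A sum of squares shows that any such matrix has commuting entries. So
$E$ is a family of projections onto unit quaternions, and the theorem follows.

The closest earlier work is \cite{kot}. The plan of enlarging $\algf$ until the
coordinates of $\rr P^3$ appear is already there, and the entries of $E$ play the
role of the elements $F_{i,j}$ of that paper. The gain here is that no quadratic
relation among these entries has to be checked, and that no crossed product,
cocycle or inverse map is needed. The basis we use is a Bell basis, familiar from
quantum teleportation \cite{we}. Such bases are used in \cite{mrv} and \cite{bevw}
to pass between a set of $n^2$ points and the algebra $M_n(\cc)$.

\section{Representations of Wang's algebra}

All $C^*$-algebras and their morphisms are unital. We first recall the notions
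which occur in the theorem.

\begin{defi}
A square matrix over a $C^*$-algebra is a magic biunitary if its entries are
projections, and the entries of any one row or column are pairwise orthogonal,
with sum $1$. The universal $C^*$-algebra generated by the entries of an
$n\times n$ magic biunitary $u$ is denoted $\alg$.
\end{defi}

Thus the morphisms $\alg\to B$ correspond to the magic biunitaries in $M_n(B)$.
For a unit vector $y$ in a Hilbert space, let $P_y$ be the orthogonal projection
onto $\cc y$. If the rows and columns of an array of vectors $(y_{rs})$ are all
orthonormal bases, then $(P_{y_{rs}})$ is a magic biunitary.

Let $H=\alg$. The entries of $u$ generate a dense Hopf $*$-algebra
$H_{alg}\subset H$, with $\Delta(u_{rs})=\sum_t u_{rt}\otimes u_{ts}$. Its linear
dual $H_{alg}^*$ is a $*$-algebra under convolution, and carries the topology of
pointwise convergence. The following definition is the one used in \cite{bm}.

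\begin{defi}
The coefficients of a morphism $\pi:H\to B$ are the forms
$\varphi\pi\in H_{alg}^*$, where $\varphi\in B^*$. We say that $\pi$ is inner
faithful if they generate a dense $*$-subalgebra of $H_{alg}^*$.
\end{defi}

The Hopf structure will not be needed, for the following reason.

\begin{prop}\label{inner}
An injective morphism $\pi:H\to B$ is inner faithful.
\end{prop}

\begin{proof}
Let $\psi\in H_{alg}^*$, and let $F\subset H_{alg}$ be a finite dimensional
subspace. The form $\psi\pi^{-1}$ on $\pi(F)$ extends to some $\varphi\in B^*$,
and then $\varphi\pi=\psi$ on $F$. So the coefficients themselves are dense.
\end{proof}

\section{Symmetric projections}

Let $B$ be a $C^*$-algebra. For $E\in M_n(B)$ we put $\Tr(E)=\sum_aE_{aa}$, which
is an element of $B$. We call $E$ symmetric if $E_{ab}=E_{ba}$ for all $a,b$. A
projection satisfies $E_{ab}^*=E_{ba}$, so a symmetric projection has
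self-adjoint entries.

\begin{lemm}\label{commute}
If $E\in M_n(B)$ is a symmetric projection with $\Tr(E)=1$, then the entries of
$E$ commute.
\end{lemm}

\begin{proof}
Put $D_{abcd}=E_{ab}E_{cd}-E_{ac}E_{bd}$, so that
$D_{abcd}^*=E_{dc}E_{ba}-E_{db}E_{ca}$. From $E^2=E$ we get
\[
\sum_dD_{abcd}D_{abcd}^*
=E_{ab}E_{cc}E_{ba}+E_{ac}E_{bb}E_{ca}-E_{ab}E_{cb}E_{ca}-E_{ac}E_{bc}E_{ba}.
\]
Now sum over $b$ and $c$. Since $\Tr(E)=1$, each of the first two products sums
to $(E^2)_{aa}$. Since $E$ is symmetric, each of the last two sums to
$(E^3)_{aa}$. Hence
\[
\sum_{b,c,d}D_{abcd}D_{abcd}^*=2(E^2)_{aa}-2(E^3)_{aa}=0.
\]
The terms on the left are positive, so all $D_{abcd}$ vanish. Using this twice,
with the symmetry of $E$ in between, gives
\[
E_{ab}E_{cd}=E_{ac}E_{bd}=E_{ca}E_{db}=E_{cd}E_{ab}.\qedhere
\]
\end{proof}

The last line of this proof appears in \cite[Proposition 2.5]{bme} and
\cite[Proposition 4.5]{kot}, where the relations $D_{abcd}=0$ are assumed. What
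we have added is that they are automatic.

The lemma will be used in the following form.

\begin{prop}\label{points}
Let $E\in M_n(B)$ be a symmetric projection with $\Tr(E)=1$. Its entries generate
an algebra $C(Z)\subset B$, with $Z$ a compact space, and for each $z\in Z$ there
is a unit vector $x\in\rr^n$ such that $E(z)=P_x$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{commute} and the Gelfand theorem.
Each $E(z)$ is a projection of trace $1$ with real entries, which gives the
second.
\end{proof}

\section{Quaternionic constructions}

Give $M_2(\cc)$ the scalar product $\langle y,y'\rangle=\frac12\Tr(yy'^*)$. The
Pauli matrices
\[
1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\qi=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
\qj=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\qk=\begin{pmatrix}0&i\\i&0\end{pmatrix}
\]
form an orthonormal basis, and multiply like the quaternion units. By means of
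this basis we identify $M_2(\cc)$ with $\cc^4$, and its operators with
$M_4(\cc)$. Then $SU(2)$ is the unit sphere of $\rr^4$.

The letters $\alpha,\beta,\gamma,\lambda,\mu$ will run over $\{1,\qi,\qj,\qk\}$,
and this set also indexes the rows and columns of $u$. Multiplication by a
unitary, on either side, preserves the scalar product. So for $x\in SU(2)$ the
rows and columns of the array $(\alpha x\beta)$ are orthonormal bases, and
$(P_{\alpha x\beta})$ is a magic biunitary depending continuously on $x$. This
defines the Pauli representation of \cite{bm}.

\begin{theo}\label{main}
The representation
\[
\pi:\algf\to C(SU(2),M_4(\cc)),\qquad
\pi(u_{\alpha\beta})(x)=P_{\alpha x\beta},
\]
is injective. In particular it is inner faithful.
\end{theo}

\begin{proof}
Write $A=\algf$. Let $T_{\alpha\beta}\in M_4(\cc)$ be the operator
$y\mapsto\alpha y\beta$. It permutes the basis up to signs, so it is a real
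orthogonal matrix. An operator $y\mapsto ayb$ on $M_2(\cc)$ has trace
$\Tr(a)\Tr(b)$, and therefore
\begin{equation}\label{orth}
\Tr(T_{\alpha\beta}T_{\lambda\mu}^*)=\Tr(\alpha\lambda^*)\Tr(\mu^*\beta)
=4\,\delta_{\alpha\lambda}\delta_{\beta\mu}.
\end{equation}

\emph{Step 1: a projection.}
Let $Q=\frac14\sum_{r,s}e_{rs}\otimes e_{rs}\in M_4(\cc)\otimes M_4(\cc)$, where
the $e_{rs}$ are the matrix units. In a tensor product, we let the trace $\Tr$
and the matrices $m\in M_4(\cc)$ act on the first factor. The definition of $Q$
gives
\begin{equation}\label{bell}
QmQ=\tfrac14\Tr(m)\,Q,\qquad \Tr(mQ)=\tfrac14\,m^t.
\end{equation}
By \eqref{orth} and the first of these formulae, the sixteen elements
$T_{\alpha\beta}^*QT_{\alpha\beta}$ are pairwise orthogonal projections. Hence
\[
E=\sum_{\alpha,\beta}T_{\alpha\beta}^*QT_{\alpha\beta}\otimes u_{\alpha\beta}
\ \in\ M_4(\cc)\otimes M_4(\cc)\otimes A
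\]
is a projection. We regard it as a $4\times4$ matrix over $B=M_4(\cc)\otimes A$.

\emph{Step 2: $E$ is symmetric, of trace $1$.}
For $m\in M_4(\cc)$ the second formula in \eqref{bell} gives
\begin{equation}\label{trace}
\Tr(mE)=\frac14\sum_{\alpha,\beta}
(T_{\alpha\beta}\,m\,T_{\alpha\beta}^*)^t\otimes u_{\alpha\beta}.
\end{equation}
Taking $m=1$, we find $\Tr(E)=1$.

Next take $m=T_{\gamma1}$ with $\gamma\neq1$. Then
$T_{\alpha\beta}mT_{\alpha\beta}^*$ is left multiplication by
$\alpha\gamma\alpha^*$, which does not depend on $\beta$. We have
$\sum_\beta u_{\alpha\beta}=1$. We also have $\sum_\alpha\alpha\gamma\alpha^*=0$,
because $\gamma$ commutes with two of the four units and anticommutes with the
other two. So \eqref{trace} vanishes. It vanishes in the same way for
$m=T_{1\gamma}$: this time $T_{\alpha\beta}mT_{\alpha\beta}^*$ is right
multiplication by $\beta^*\gamma\beta$, and we use
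$\sum_\alpha u_{\alpha\beta}=1$.

These six matrices $m$ are real orthogonal with square $-1$, hence antisymmetric.
They are linearly independent by \eqref{orth}, so they span the six-dimensional
space of antisymmetric $4\times4$ matrices. Thus $\Tr(mE)=0$ for
$m=e_{rs}-e_{sr}$, which says that $E_{sr}=E_{rs}$.

\emph{Step 3: injectivity.}
By Proposition \ref{points} we have $E\in M_4(C(Z))\subset M_4(B)$, and for each
$z\in Z$ there is $x\in SU(2)$ with $E(z)=P_x$. The elements
$w_{\alpha\beta}=T_{\alpha\beta}ET_{\alpha\beta}^*$ of $M_4(C(Z))$ then satisfy
$w_{\alpha\beta}(z)=P_{\alpha x\beta}$. So they form a magic biunitary, and the
associated morphism $\rho:A\to M_4(C(Z))$ satisfies $\rho(a)(z)=\pi(a)(x)$ for
all $a\in A$. Therefore $\ker\pi\subset\ker\rho$.

On the other hand, \eqref{orth} and \eqref{bell} give
\[
w_{\alpha\beta}(Q\otimes1)
=\sum_{\lambda,\mu}T_{\alpha\beta}T_{\lambda\mu}^*
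\bigl(QT_{\lambda\mu}T_{\alpha\beta}^*Q\bigr)\otimes u_{\lambda\mu}
=Q\otimes u_{\alpha\beta}.
\]
The elements $a\in A$ with $\rho(a)(Q\otimes1)=Q\otimes a$ form a closed
subalgebra. It contains the self-adjoint generators $u_{\alpha\beta}$, so it is
all of $A$. Hence $\rho$ is injective, and so is $\pi$. Inner faithfulness
follows from Proposition \ref{inner}.
\end{proof}

A similar representation is constructed in \cite{bm} for every $n=2^s$, and we
include it for completeness. Let $Cl(\rr^s)$ be the complex Clifford algebra,
generated by anticommuting unitaries $e_1,\ldots,e_s$ of square $-1$. The ordered
products $e_I$, with $I\subset\{1,\ldots,s\}$, form a basis, which identifies
$Cl(\rr^s)$ with the Hilbert space $\cc^n$. Let $G_n$ be the unitary group of
this algebra.

\begin{theo}
For $n=2^s$ the formula $\pi_n(u_{IJ})(x)=P_{e_Ixe_J}$ defines a representation
$\pi_n:\alg\to C(G_n,M_n(\cc))$.
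\end{theo}

\begin{proof}
Let $\tau(y)$ be the coefficient of $e_\emptyset=1$ in $y$. Since
$\tau(e_Ie_J)=0$ for $I\neq J$, the form $\tau$ is a trace, and the scalar
product is $\tau(yy'^*)$. It is therefore preserved by left and right
multiplication by unitaries. So the rows and columns of $(e_Ixe_J)$ are
orthonormal bases.
\end{proof}

For $s\geq3$ the map $\pi_n$ cannot be injective, because $\alg$ is not exact
when $n\geq5$, see \cite[Section 2]{kot}. Step 2 shows what is special about four
points. There are $2(n-1)$ left and right multiplications by basis elements other
than $1$, and the antisymmetric matrices form a space of dimension $n(n-1)/2$.
The two numbers agree at $n=4$, and beyond that the second is larger.

\end{document}
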